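# Steiner rooted orientations in time $2^{\mathrm{poly}(k,t)}\,m\log m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Hörsch, Imolay and Schwarcz showed that one can decide in time $f(k,t)\,n^{O(1)}$ whether a graph has an orientation with $k$ arc-disjoint paths from a root to each of $t$ terminals. Their bound on $f$ is non-elementary. We give a deterministic algorithm with running time $2^{O(kt\cdot\min\{t,\,k\log(t+1)\})}\,m\log m$, and we reduce their bound on the size of minimal instances to $O(k^3t^3)$. We also settle their open problems. The vertex-disjoint version is fixed-parameter tractable, the mixed-graph version is W[1]-hard, and the problem is NP-complete already for two terminals.

## 1. Introduction

Graphs are loopless and may have parallel edges. The input graph has $n$ vertices, $m\ge2$ edges and no isolated vertices.

In **Steiner Rooted Orientation** (SRO) we are given a graph $G$, a root $r$, a set $S$ of $t$ terminals and an integer $k\ge 1$. We ask for an orientation with $k$ arc-disjoint $r$–$s$ paths for every $s\in S$.

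In **$R$-Orientation** we are given $p$ ordered pairs $(r_i,s_i)$ with requirements $k_i\ge1$. We ask for an orientation with $k_i$ arc-disjoint $r_i$–$s_i$ paths for every $i$. Put $\alpha=\sum_i k_i$.

### Previous results

Király and Lau [6] proved that SRO is NP-complete. Frank, Király and Király [4] proved the same for $R$-Orientation. To my knowledge, the best results so far are the following, all due to Bérczi, Hörsch, Imolay and Schwarcz [1].

* Their main theorem solves SRO in time $f(k,t)\,n^{O(1)}$. As a corollary, $R$-Orientation is solvable in time $g(\alpha)\,n^{O(1)}$.
* Call an SRO instance *3-regular* if the root and the terminals have degree $k$ and all other vertices have degree 3. Call it *minimal* if it is feasible but deleting any edge makes it infeasible. They bound the maximum number $N_{k,t}$ of vertices of a minimal 3-regular instance, and their algorithm runs a topological minor test for each such instance. The bound iterates Ramsey's theorem and the directed Erdős–Pósa theorem, so it is at least a tower of exponentials whose height grows with $k$ and $t$.
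* SRO is NP-hard for every fixed $k\ge2$, and for every fixed $t\ge4$.

They leave open the cases $t\in\{2,3\}$. They also ask whether their main theorem extends to internally vertex-disjoint paths, or to mixed graphs. For vertex-disjoint paths, the case of two opposite pairs with equal requirements was known to be polynomial; see [3].

### New results

**Theorem 1.** SRO can be decided deterministically in time
$$2^{O(kt\cdot\min\{t,\;k\log(t+1)\})}\; m\log m .$$
$R$-Orientation can be decided deterministically in time $2^{O(\alpha p)}\,m\log m\le 2^{O(\alpha^2)}\,m\log m$. In both cases a feasible orientation can be constructed within the same bound with $m^{O(1)}$ in place of $m\log m$.

So the parameter dependence is $2^{O(k)}$ for fixed $t$, and $2^{O(t\log t)}$ for fixed $k$.

**Theorem 2.** $N_{k,t}\le k^3\binom{t+1}{3}+t+1$.

**Theorem 3.** The version of $R$-Orientation that asks for $k_i$ internally vertex-disjoint $r_i$–$s_i$ paths can be decided in time $f(\alpha)\,m^2$ for a computable $f$. In particular, the vertex-disjoint version of SRO is fixed-parameter tractable in $k+t$.

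**Theorem 4.** (a) SRO is NP-complete for every fixed $t\ge2$. (b) On mixed graphs, SRO is W[1]-hard parameterized by $k+t$.

The case $t=1$ is a maximum flow problem, so (a) completes the classification for fixed $t$.

Theorem 1 is proved in Sections 2–4. The key step, based on Seymour's 6-flow theorem, is that a well-linked set with boundary at least $48k(t+1)$ can be contracted without changing the answer. This leaves a graph that decomposes along cuts of size $O(kt)$, which we handle by dynamic programming. Sections 5–7 prove Theorems 2–4.

## 2. Contracting well-linked sets

Write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$. Write $E[X]$ for the set of edges inside $X$, and $d(A,B)$ for the number of edges between disjoint sets $A$ and $B$. In an orientation, $d^+(X)$ and $d^-(X)$ count the arcs leaving and entering $X$. The graph $G/Z$ is obtained by identifying the vertices of $Z$ and deleting loops.

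A *demand* is a vector $b\in\mathbb Z^V$ with $b(V)=0$. An orientation *routes* $b$ if some set of its arcs has out-degree minus in-degree $b(v)$ at every vertex $v$. By the max-flow min-cut theorem, this holds if and only if
$$d^+(X)\ge b(X)\qquad\text{for all }X\subseteq V. \tag{1}$$
An instance with demands $b_1,\dots,b_p$ is *feasible* if one orientation routes each of them. Our problems have $b_i=k_i(\mathbf 1_{r_i}-\mathbf 1_{s_i})$.

**Normal form.** We reject if some pair lies in two different components. Otherwise we treat the components separately, so assume $G$ is connected.

For SRO, attach a new root to $r$ and a new terminal to each $s\in S$, each by $k$ parallel edges. For $R$-Orientation, give each pair its own new source and sink, attached to $r_i$ and $s_i$ by $k_i$ parallel edges. Let $T$ be the set of new vertices. Then subdivide every edge once, and call the subdividing vertices *midpoints*.

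These steps do not change the answer. Now $T$ is independent and supports all demands. Put $K=d(T)$. Thus $K=k(t+1)$ for SRO, and $K=2\alpha$ for $R$-Orientation.

### Hubs

Let $Z\subseteq V$, and fix an orientation of $\delta(Z)$. For $A\subseteq Z$, let $I(A)$ be the set of arcs entering $Z$ with head in $A$. Let $O(A)$ be the set of arcs leaving $Z$ with tail in $Z\setminus A$.

Call $Z$ a *hub* if, for every orientation of $\delta(Z)$, we can orient $E[Z]$ so that for each $A\subseteq Z$ at least $\min\{|I(A)|,|O(A)|\}$ arcs go from $A$ to $Z\setminus A$.

**Lemma 5.** Let $Z\subseteq V\setminus T$. If $G$ is feasible, so is $G/Z$. If $Z$ is a hub, the converse holds too.

*Proof.* The first claim is immediate from (1). For the converse, take a feasible orientation of $G/Z$ and orient $E[Z]$ as in the definition of a hub. Let $X\subseteq V$, put $A=X\cap Z$, and let $\gamma$ be the number of arcs from $A$ to $Z\setminus A$. Then
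$$d^+(X\setminus Z)\le d^+(X)-\gamma+|I(A)|,\qquad d^+(X\cup Z)\le d^+(X)-\gamma+|O(A)|.$$
Both left-hand sides are cut values in $G/Z$. Each $b_i$ vanishes on $Z$, so both are at least $b_i(X)$. Since $\gamma\ge\min\{|I(A)|,|O(A)|\}$, we get $d^+(X)\ge b_i(X)$. ∎

### The contraction lemma

For $Y,A\subseteq V$, let $\mu_Y(A)=d(A\cap Y,V\setminus Y)$. Call $Y$ *well-linked* if
$$d(A,Y\setminus A)\ge\min\{\mu_Y(A),\mu_Y(Y\setminus A)\}\qquad\text{for all }A\subseteq Y.$$

Seymour's 6-flow theorem [15] states that every bridgeless graph has an orientation carrying a circulation with all values in $\{1,\dots,5\}$. One can be found in polynomial time [16]. In this orientation $d^-(A)\le5d^+(A)$, so
$$d^+(A)\ge d(A)/6\qquad\text{for every vertex set }A. \tag{2}$$

**Lemma 6.** Let $Y\subseteq V\setminus T$ be well-linked with $d(Y)\ge48K$. Then $Y$ is contained in a hub disjoint from $T$. Consequently, $G$ is feasible if and only if $G/Y$ is feasible.

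*Proof.* Write $\mu=\mu_Y$. Call $A\subseteq V$ *light* if $\mu(A)\le d(Y)/2$. Subsets of light sets are light, and of any two disjoint sets at least one is light. Since $Y$ is well-linked, every light set $A$ satisfies
$$\mu(A)\le d(A\cap Y,\,Y\setminus A)\le d(A). \tag{3}$$

Choose $X_0$ with $T\subseteq X_0\subseteq V\setminus Y$ and $d(X_0)$ minimum. Then $1\le d(X_0)\le K$. We show that $Z_0=V\setminus X_0$ is a hub. The idea is to branch each edge of $\delta(Z_0)$ into six ends, which compensates for the factor 6 in (2).

**Step 1: tokens.** We maintain a set $Z\subseteq Z_0$ and tokens on its vertices. Let $\tau(A)$ be the number of tokens in $A$. Each edge $e\in\delta(Z_0)$ owns between one and six tokens, so there are at most $6K$ in total. We keep two invariants:

* **(i)** $\tau(v)\ge d(v,V\setminus Z)$ for every $v\in Z$;
* **(ii)** $d(A,Z\setminus A)\ge\tau(A)$ for every light $A\subseteq Z$.

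Invariant (i) and (3) already give the following:
$$\text{if $A\subseteq Z$ is light and } d(A,Z\setminus A)\le\tau(A),\text{ then }\mu(A)\le d(A)\le2\tau(A)\le12K. \tag{4}$$

Initially $Z=Z_0$, and each $e\in\delta(Z_0)$ has one token, on its end in $Z_0$. Then (i) holds. Suppose a light set $A$ violates (ii). Then $X=X_0\cup A$ is light and $d(X)<d(X_0)$. By (3),
$$d(X\setminus Y)\le d(X)-d(X\cap Y,\,Y\setminus X)+\mu(X)\le d(X)<d(X_0).$$
This contradicts the choice of $X_0$, so (ii) holds initially.

**Step 2: two moves.** Apply the following moves as long as possible.

*Push.* Suppose a nonempty light set $A\subseteq Z$ satisfies (ii) with equality. Apply (ii) to the subsets of $A$ and use Menger's theorem. This gives edge-disjoint paths in $G[Z]$, one from each token in $A$, each ending at its first vertex in $Z\setminus A$. By the equality, every edge between $A$ and $Z\setminus A$ is the last edge of exactly one path. Move the tokens along these paths and replace $Z$ by $Z'=Z\setminus A$.

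The new token counts are $\tau'(v)=\tau(v)+d(v,A)$, so (i) is preserved. For $B\subseteq Z'$ we have
$$d(B,Z'\setminus B)-\tau'(B)=d\big(A\cup B,\,Z\setminus(A\cup B)\big)-\tau(A\cup B).$$
Suppose $B$ is light and the left side is negative. Applying (4) before and after the move gives $\mu(A)\le 12K$ and $\mu(B)\le12K$. Hence $\mu(A\cup B)\le24K\le d(Y)/2$. So $A\cup B$ is light and violated (ii) before the move, a contradiction. Thus (ii) is preserved.

*Duplicate.* Suppose no push is possible and some edge owns fewer than six tokens. Give it one more token, on a vertex that already holds one of its tokens. Before the move, (ii) was strict for all nonempty light sets. So both invariants are preserved.

Each push shrinks $Z$, and there are at most $5K$ duplications, so the process ends. At the end, every $e\in\delta(Z_0)$ owns exactly six tokens, and
$$d(A,Z\setminus A)>\min\{\tau(A),\tau(Z\setminus A)\}\qquad\text{whenever }\emptyset\ne A\subsetneq Z. \tag{5}$$

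Let $F_e$ be the set of edges traversed by tokens of $e$, directed as they were traversed. A traversed edge immediately ceases to lie in $G[Z]$. So each edge is traversed at most once, and the sets $F_e$ are disjoint from each other and from the final $E[Z]$. Every token of $e$ is reachable in $F_e$ from the end of $e$ in $Z_0$.

**Step 3: the core.** By (5), the final graph $G[Z]$ is connected, and none of its bridges has tokens on both sides. So all tokens lie in one 2-edge-connected component $C$ of $G[Z]$, possibly a single vertex.

Each component of $G[Z]-C$ has no tokens and is joined to $C$ by exactly one edge. Given $B\subseteq C$, add to $B$ the components attached to it and apply (5). This gives $d(B,C\setminus B)\ge\min\{\tau(B),\tau(C\setminus B)\}$. Orient $G[C]$ as in (2). Then the number of arcs from $B$ to $C\setminus B$ is at least
$$\tfrac16\min\{\tau(B),\tau(C\setminus B)\}. \tag{6}$$

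**Step 4: the orientation.** Let an orientation of $\delta(Z_0)$ be given. Keep the directions on $F_e$ if $e$ enters $Z_0$, and reverse them if $e$ leaves $Z_0$. Orient the remaining edges of $E[Z_0]$ arbitrarily.

Fix $A\subseteq Z_0$, and write $I=I(A)$ and $O=O(A)$. Let $a$ be the number of $e\in I$ for which some arc of $F_e$ leaves $A$. Let $a'$ be the corresponding number for $O$. For every other $e\in I$, all six tokens lie in $A$. For every other $e\in O$, all six tokens lie outside $A$. By (6) with $B=A\cap C$, the number of arcs from $A$ to $Z_0\setminus A$ is at least
$$a+a'+\min\{|I|-a,\;|O|-a'\}\ \ge\ \min\{|I|,|O|\}.$$
So $Z_0$ is a hub.

Finally, if $G/Y$ is feasible, then so is its contraction $G/Z_0$, and hence so is $G$ by Lemma 5. The other direction is also in Lemma 5. ∎

This proof is constructive. To find a set to push, guess one of its vertices and its intersection with the at most $d(Y)$ vertices where $\mu>0$. Then minimize $d(A,Z\setminus A)+\tau(Z\setminus A)$ by a minimum cut computation. So a feasible orientation of $G/Y$ yields one of $G$ in time $2^{O(d(Y))}m^{O(1)}$.

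## 3. Reduction to width $O(K)$

A *hierarchy of width $w$* for a graph is a rooted binary tree of nonempty vertex sets with the following properties. The root is $V$, the leaves are singletons, and each non-leaf is the disjoint union of its two children. Every set $X$ in the tree has $d(X)\le w$.

The construction below follows the usual top-down scheme for approximating treewidth [14], balanced with a spanning tree as in Reed [13]. Where that scheme would stop at a large well-linked set, we contract the set.

**Lemma 7.** Given an instance in normal form, in time $2^{O(K)}m\log m$ we can compute an equivalent instance together with a hierarchy of width $O(K)$. The new instance is obtained by contracting disjoint subsets of $V\setminus T$.

*Proof.* Put $L=48K$. Starting from $V$, split off the vertices of $T$ one at a time. All sets created have boundary at most $K$. Then apply the following procedure to $U=V\setminus T$.

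1. As long as a current part $Y$ of $U$ is not well-linked, split it into a violating set $A$ and $Y\setminus A$. Both have smaller boundary than $Y$. Indeed,
$$d(A)=\mu_Y(A)+d(A,Y\setminus A)<\mu_Y(A)+\mu_Y(Y\setminus A)=d(Y),$$
and the same holds for $Y\setminus A$.
2. A resulting well-linked part $Y$ becomes a leaf if $|Y|=1$ or $d(Y)\ge L$.
3. For every other resulting part $Y$, choose a set $Q\subseteq Y$ of at most $16L$ midpoints, as described below. Split them off one at a time, and apply the procedure to $Y\setminus Q$.

Removing a midpoint increases the boundary by at most 2. So every set in the tree has boundary at most $33L$.

*Choice of $Q$.* Since $G$ is connected, every well-linked set induces a connected subgraph. Let $N=|Y|$. If $N\le16L$, let $Q$ consist of all midpoints in $Y$. Then $Y\setminus Q$ is independent, so the next call produces only singletons.

If $N>16L$, take a closed walk that traverses each edge of a spanning tree of $G[Y]$ twice. Cut it into $16L$ segments, each with at least one and at most $N/(4L)$ edges. Put one midpoint of each segment into $Q$.

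Consider any $Y'\subseteq Y\setminus Q$ with $d(Y')<L$. A segment that meets $Y'$ must traverse an edge of $\delta(Y')$, so at most $2L$ segments meet $Y'$. Each has at most $N/(4L)$ vertices outside $Q$. Hence $|Y'|\le N/2$.

*Running time.* The recursion therefore has depth $O(\log m)$. Each call adds $O(K)$ levels to the tree, so the tree has depth $O(K\log m)$.

To test whether $Y$ is well-linked, try all $2^{O(K)}$ bipartitions of the vertices with $\mu_Y>0$. For each, run $O(K)$ augmenting path steps in $G[Y]$, which has at most $2|Y|$ edges. This finds a violating set if there is one. The sets on one level of the tree are disjoint, so the total time is $2^{O(K)}m\log m$.

*Contraction.* Contract the non-singleton leaves one after another. Contracting one leaf changes neither $d(T)$ nor the boundary size or well-linkedness of another leaf. So Lemma 6 applies each time. The tree becomes a hierarchy of width at most $33L$. ∎

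## 4. Proof of Theorem 1

Apply Lemma 7, and let $w=O(K)$ be the width of the hierarchy. We give two dynamic programs.

### 4.1 Recording the flows

For a set $X$ in the hierarchy, a *state* consists of an orientation of $\delta(X)$ and, for each $i\le p$, the subset of $\delta(X)$ used to route $b_i$. A state is *realizable* if these choices extend to $E[X]$ so that the $i$-th arc set has net out-degree $b_i(v)$ for all $v\in X$ and all $i$.

There are at most $2^{(p+1)w}$ states. At a leaf, realizability is checked directly. At any other node, the realizable states arise from pairs of realizable states of the two children that agree on the edges between them. The instance is feasible if and only if the empty state at $V$ is realizable.

This takes time $2^{O(Kp)}m$. That is $2^{O(kt^2)}m$ for SRO, and $2^{O(\alpha p)}m$ for $R$-Orientation.

### 4.2 Recording a linear code

For SRO we can replace the $t$ bits per edge by one vector in $\mathbb F_q^k$, where $q$ is a prime with $t+1<q\le2(t+1)$. We use the algebraic formulation of network coding of Koetter and Médard [7], together with a rank-based dynamic program in the spirit of [2].

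**Reducing degrees.** Call the vertices outside $T$ *inner*. Replace each inner vertex of degree $h>4$ by a cylinder on the vertex set $Z=[h]\times[h]$. It consists of $h$ paths $(a,1),\dots,(a,h)$, called spokes, and $h$ cycles $(1,j),\dots,(h,j)$, called rings. The $a$-th old edge is attached to $(a,1)$.

This set $Z$ is a hub. To see this, make each ring a directed cycle, and orient each spoke so that it forms a directed path with its old edge. Let $A\subseteq Z$. If all spokes of $I(A)$, or all spokes of $O(A)$, contain an arc leaving $A$, we are done. Otherwise one spoke lies inside $A$ and another lies outside $A$. Then each of the $h$ rings has an arc leaving $A$.

By Lemma 5 the answer is unchanged. Splitting off the vertices of $Z$ in order, ring by ring, extends the hierarchy with boundaries at most $h+2$. So we may assume that all inner vertices have degree at most 4, that there are $O(Km)$ vertices, and that $w=O(K)$. From now on, $r$ and $S$ denote the root and terminals of this instance. They all have degree $k$.

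**Codes.** Consider an orientation in which $r$ is a source and the terminals are sinks. Every feasible orientation is of this kind. Whenever an arc $e$ enters an inner vertex and an arc $g$ leaves it, choose a coefficient $a_{e,g}\in\mathbb F_q$. Define linear forms in variables $(x_e)_{e\in E}$ by
$$\ell_g=x_g-\sum_e a_{e,g}x_e\quad(g\notin\delta(r)),\qquad\qquad \ell_g=x_g\quad(g\in\delta(r)).$$
A *code* consists of such an orientation, such coefficients, and labels $y_e\in\mathbb F_q^k$ for $e\in E$, satisfying:

* **(C1)** the edges at $r$ carry the $k$ unit vectors, in a fixed order;
* **(C2)** $y_g=\sum_e a_{e,g}y_e$ for all $g\notin\delta(r)$;
* **(C3)** the $k$ labels at each terminal are linearly independent;
* **(C4)** the $|E|$ forms $\ell_g$ are linearly independent.

**Lemma 8.** An orientation is feasible if and only if it belongs to a code.

*Proof.* Fix an orientation in which $r$ is a source and the terminals are sinks. Let $M$ be the matrix with rows $\ell_g$ for $g\notin\delta(r)$. For $v\in S\cup\{r\}$, let $\Delta_v$ be the determinant of $M$ with the columns $\delta(v)$ deleted.

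Condition (C4) says that $\Delta_r\ne0$. In that case (C1) and (C2) determine the labels uniquely, and their $k$ coordinate vectors form a basis of $\ker M$. Then (C3) holds at $s$ if and only if no nonzero vector of $\ker M$ vanishes on $\delta(s)$, that is, if and only if $\Delta_s\neq0$. So the orientation belongs to a code exactly when some choice of coefficients makes $\prod_v\Delta_v$ nonzero.

Now regard the coefficients as indeterminates. The nonzero terms of $\Delta_v$ correspond to the bijections $\pi:E\setminus\delta(r)\to E\setminus\delta(v)$ in which each $\pi(g)$ either equals $g$ or enters the tail of $g$. Different bijections give different multilinear monomials, so no terms cancel. The identity map shows that $\Delta_r\not\equiv0$.

Let $s\in S$. Any $k$ arc-disjoint $r$–$s$ paths give such a bijection for $s$: map each non-initial arc of a path to its predecessor, and fix the arcs off the paths. Conversely, given $\pi$, iterate it from each arc of $\delta(s)$. Since $\pi$ is injective and its image avoids $\delta(s)$, these $k$ sequences are disjoint, never repeat an arc, and end in $\delta(r)$. Read backwards, they are arc-disjoint $r$–$s$ trails.

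So the orientation is feasible if and only if $\prod_v\Delta_v$ is a nonzero polynomial. Its degree in each indeterminate is at most $t+1<q$. Hence it is a nonzero polynomial if and only if it takes a nonzero value over $\mathbb F_q$. ∎

**The dynamic program.** A *partial code* $c$ on $X$ specifies directions and labels on $E[X]\cup\delta(X)$, and coefficients at the vertices of $X$. It must satisfy the source and sink conditions and (C1)–(C3) at the vertices of $X$. Its *signature* consists of the directions and labels on $\delta(X)$. There are at most $(2q^k)^w$ signatures.

It remains to track (C4). Let $\omega_c$ be the exterior product of the forms $\ell_g$ over all arcs $g$ with tail in $X$. It involves only variables from $E[X]\cup\delta(X)$. Writing $x_J=\bigwedge_{e\in J}x_e$, we have
$$\omega_c=x_{E[X]}\wedge\eta_c+(\text{terms that omit a variable of }E[X]).$$
Here $\eta_c$ is a homogeneous element of the exterior algebra on the variables of $\delta(X)$, which has dimension at most $2^w$. Changing the order of the factors only changes the sign of $\eta_c$.

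For each signature $\sigma$ we compute a basis of
$$W(X,\sigma)=\operatorname{span}\{\eta_c: c\text{ is a partial code on $X$ with signature }\sigma\}.$$
For $X=V$, the scalar $\eta_c$ is the determinant of all the forms, up to sign. So a code exists if and only if $W(V,\emptyset)\ne0$.

At a leaf there are only $q^{O(k^2)}$ partial codes, and we enumerate them.

Let $X$ have children $X_1,X_2$, and let $J$ be the set of edges between them. Partial codes $c$ on $X$ are exactly the pairs $(c_1,c_2)$ whose signatures agree on $J$, and $\omega_c=\pm\,\omega_{c_1}\wedge\omega_{c_2}$. No variable of $E[X_1]$ occurs in $\omega_{c_2}$, and no variable of $E[X_2]$ occurs in $\omega_{c_1}$. Therefore
$$\eta_c=\pm\,\eta_{c_1}*\eta_{c_2},$$
where $\eta*\eta'$ denotes the coefficient of $x_J$ in $\eta\wedge\eta'$.

The operation $*$ is bilinear. So $W(X,\sigma)$ is spanned by the $*$-products of basis elements of $W(X_1,\sigma_1)$ and $W(X_2,\sigma_2)$, over all pairs $\sigma_1,\sigma_2$ that agree on $J$ and induce $\sigma$. Gaussian elimination selects a basis from these products.

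Each node takes time $q^{O(kw)}$, so the total is $2^{O(k^2t\log(t+1))}m$.

### 4.3 Conclusion

Lemma 7, followed by the faster applicable dynamic program, gives the decision bounds of Theorem 1.

To construct an orientation, follow back-pointers in the dynamic program. In Section 4.2 this works because every stored basis element equals $\pm\eta_c$ for an actual partial code $c$. Then contract the cylinders, and undo the contractions of Lemma 7 one at a time as described after Lemma 6. Each takes time $2^{O(K)}m^{O(1)}$. ∎

## 5. Proof of Theorem 2

We count triples of paths, as Langberg, Sprintson and Bruck [8] do for acyclic networks (see also [1]). Directed cycles are the obstacle to this count. We avoid them by letting every terminal play the role of the root. This symmetry is known in undirected network coding [9].

Put $s_0=r$ and $S=\{s_1,\dots,s_t\}$. A *system* is a tuple $(D_0,\dots,D_t)$ of orientations such that, for each vertex $v$, the number
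$$d^-_{D_i}(v)+k\cdot\mathbf 1_{s_i}(v)$$
does not depend on $i$.

In a system, the arcs of $D_i$ that are reversed in $D_j$ form an $s_i$–$s_j$ flow of value $k$. In particular, $D_0$ is feasible. Conversely, a feasible $D_0$ extends to a system: obtain $D_i$ by reversing $k$ arc-disjoint $r$–$s_i$ paths.

Fix a minimal 3-regular instance and a system for it.

**Claim.** For each edge and each of its two directions, there is an $i$ such that the edge has that direction in $D_i$ and lies on no directed cycle of $D_i$.

Suppose not. In each $D_i$ where the edge has that direction, reverse a directed cycle through it. In-degrees do not change, so we still have a system. Now the edge has the same direction in every $D_i$. Deleting it leaves a system for the smaller graph, contrary to minimality. This proves the claim.

For each pair $\{i,j\}$, decompose the flow on which $D_i$ and $D_j$ differ into $k$ paths and some cycles. Each of these is directed one way in $D_i$ and the opposite way in $D_j$.

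Let $v\notin\{s_0,\dots,s_t\}$. Its in-degree is the same in all $D_i$, and by the claim it is 1 or 2. If it is 1, apply the claim to each of the three edges at $v$, directed towards $v$. This gives indices $i,j,l$ for which the respective edge is the only arc entering $v$ and lies on no directed cycle. If the in-degree is 2, do the same with the only arc leaving $v$.

In both cases $i,j,l$ are distinct, any two of $D_i,D_j,D_l$ differ on an edge at $v$, and $v$ lies on no directed cycle in any of them. Hence $v$ lies on one of the $k$ paths for each of the pairs $\{i,j\}$, $\{j,l\}$ and $\{l,i\}$. Assign to $v$ the set $\{i,j,l\}$ and three such paths. There are $k^3\binom{t+1}{3}$ possible assignments.

Suppose $u\ne v$ receive the same assignment. In each of $D_i,D_j,D_l$, exactly one of the statements "$u$ reaches $v$" and "$v$ reaches $u$" holds. At least one holds because $u$ and $v$ lie on a common directed path. They do not both hold because $v$ lies on no directed cycle.

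The common path for $\{i,j\}$ shows that $D_i$ and $D_j$ satisfy different statements. The same is true for the other two pairs. This is impossible with three orientations and two statements. So the assignment is injective, and adding the $t+1$ vertices $s_i$ gives the bound. ∎

## 6. Proof of Theorem 3

In this section, feasibility refers to internally vertex-disjoint paths. Let $k=\max_i k_i$, and let $T$ be the set of all $r_i$ and $s_i$.

Subdivide every edge once, which does not change the answer. Now $T$ is independent, and every edge has one end that is a *midpoint*, a subdividing vertex of degree at most 2. Both properties survive vertex deletions.

An *$r_i$–$s_i$ separator* is a vertex set, avoiding $r_i$ and $s_i$, whose deletion disconnects them.

**Lemma 9.** Let $G$ be feasible. Suppose $v\notin T$ lies in no inclusion-minimal $r_i$–$s_i$ separator of size at most $3kp$, for any $i$. Then $G-v$ is feasible.

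*Proof.* Take the $p$ families of paths in a feasible orientation, and delete $v$. In each family at most one path breaks, into two pieces. We also call unbroken paths pieces. We repair the broken families one at a time, keeping the property that no edge is used in both directions. At all times, each family has at most $k+1$ pieces, and each vertex is internal to at most one piece of each family.

Suppose family $i$ is broken, and its path $PvQ$ has become the pieces $P$ and $Q$. Form a mixed graph $M$ from $G-v$ by directing the edges of all current pieces as they are used. The other edges remain usable in either direction.

If $M$ has $k_i$ internally disjoint $r_i$–$s_i$ paths, replace family $i$ by them. They share no edge with each other, so still no edge is used in both directions.

Otherwise, Menger's theorem gives a set $C$ of at most $k_i-1$ vertices, avoiding $r_i$ and $s_i$, that meets all $r_i$–$s_i$ paths of $M$. We derive a contradiction. The set $C$ meets each of the $k_i-1$ unbroken paths of family $i$, so it avoids $P$ and $Q$.

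Let $X$ be the set of vertices reachable from $r_i$ in $M-C$, and let $X'$ consist of the remaining vertices of $M-C$. Then $P$ lies in $X$ and $Q$ lies in $X'$. Every edge between $X$ and $X'$ is an arc of some piece, directed from $X'$ to $X$. Between two such arcs, a piece must pass through $C$. So each family contains at most $(k+1)+|C|\le2k$ such arcs, and $d(X,X')\le2kp$.

Let $Z$ consist of $C$, the vertex $v$, and the midpoint ends of the edges between $X$ and $X'$. Then $Z$ is an $r_i$–$s_i$ separator of $G$, and $|Z|\le k+2kp\le3kp$.

A midpoint on the path $PvQ$ has both of its edges on that path, and no edge of that path joins $X$ to $X'$. So $PvQ$ meets $Z$ only in $v$. Every minimal separator contained in $Z$ therefore contains $v$, contrary to the hypothesis. ∎

We combine this with the treewidth reduction of Marx, O'Sullivan and Razgon [11]. The *torso* of $U\subseteq V(G)$ is the graph on $U$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $U$. We use two of their results.

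* [11, Lemma 2.11] Given non-adjacent vertices $x,y$ and an integer $h$, one can compute in time $f_1(h)(|V|+|E|)$ a set that contains every minimal $x$–$y$ separator of size at most $h$ and whose torso has treewidth at most $f_2(h)$. The functions $f_1,f_2$ are computable.
* [11, Lemma 2.8] The quantity $\operatorname{tw}(\operatorname{torso}(U))+1$ is subadditive under unions of the sets $U$.

Reject if some pair is disconnected. Otherwise compute such a set for each pair $(r_i,s_i)$ with $h=3kp$, and let $U$ be the union of these sets and $T$. If $U\ne V(G)$, delete one vertex outside $U$ and start again. By Lemma 9 this does not change the answer.

After $O(m)$ rounds we have $U=V(G)$. Then $G$ is its own torso, so its treewidth is at most $p(f_2(3kp)+1)+2p$.

Feasibility now asks for an orientation and $p$ arc sets satisfying degree constraints. In the $i$-th set, $r_i$ has out-degree $k_i$ and in-degree 0, and $s_i$ has in-degree $k_i$ and out-degree 0. Every other vertex has equal in- and out-degree, at most 1. The standard dynamic program over a tree decomposition, recording these degrees for the vertices of each bag, decides this in linear time for bounded $k$ and $p$. The total time is $f(\alpha)\,m^2$. ∎

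## 7. Proof of Theorem 4

### (a) Two terminals

Membership in NP is clear. It suffices to prove hardness for $t=2$, since further terminals can be joined to the root by $k$ parallel edges.

**Two arbitrary demands reduce to SRO with $t=2$.** Let $b_1,b_2$ be demands on a graph $G$, as in Section 2. Put $h(v)=\max\{0,b_1(v),b_2(v)\}$ and $k=\sum_v h(v)$. Add vertices $r,s_1,s_2$. Join each $v$ to $r$ by $h(v)$ edges, and to $s_i$ by $h(v)-b_i(v)$ edges.

The three new vertices have degree exactly $k$. So in a feasible orientation, $r$ is a source and $s_1,s_2$ are sinks. With the new edges oriented this way, an $r$–$s_i$ flow of value $k$ uses all edges at $r$ and $s_i$, and none at the other terminal. Such a flow exists if and only if the orientation of $G$ routes $b_i$.

**Two demands as one vector-valued flow.** Let $u_1=(1,0)$, $u_2=(0,1)$ and $u_3=(-1,-1)$, with indices modulo 3. Let $H=\{0,\pm u_1,\pm u_2,\pm u_3\}$. These are exactly the vectors in $\{-1,0,1\}^2$ whose coordinates do not have opposite signs.

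So one orientation routes both demands if and only if we can send a vector of $H$ along each edge with net outflow $b(v)=(b_1(v),b_2(v))$ at every vertex. Here, sending $z$ in one direction is the same as sending $-z$ in the other.

The only way to write $u_1-u_2=(1,-1)$ as a sum of two elements of $H$ is $u_1+(-u_2)$, up to order. A linear map permutes $u_1,u_2,u_3$ cyclically, so the analogous statement holds for every $u_{j+1}-u_{j+2}$.

**Reduction from 3-Dimensional Matching.** In this NP-complete problem [5] we are given disjoint sets $A_1,A_2,A_3$ of equal size and a set of triples in $A_1\times A_2\times A_3$. We ask for a subset of the triples that covers each element exactly once.

Create a vertex for each element and each triple. For each triple $\theta=(a_1,a_2,a_3)$ and each $j$, create a vertex $v_{\theta,j}$ adjacent to $\theta$ and $a_j$. Let $\deg(a)$ be the number of triples containing $a$, and set
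$$b(\theta)=0,\qquad b(v_{\theta,j})=u_{j+1}-u_{j+2},\qquad b(a)=\deg(a)\,u_{j+2}+u_j\quad(a\in A_j).$$
These vectors sum to zero, because $u_1+u_2+u_3=0$.

There are exactly two ways to satisfy the constraint at $v_{\theta,j}$. For some $x_{\theta,j}\in\{0,1\}$, this vertex sends
$$u_{j+1}+x_{\theta,j}u_j\ \text{ to }\theta,\qquad -u_{j+2}-x_{\theta,j}u_j\ \text{ to }a_j .$$
The constraint at $\theta$ becomes $\sum_jx_{\theta,j}u_j=0$, that is, $x_{\theta,1}=x_{\theta,2}=x_{\theta,3}$. The constraint at $a\in A_j$ becomes $\sum_{\theta\ni a}x_{\theta,j}=1$.

So the solutions correspond exactly to perfect 3-dimensional matchings. The resulting SRO instance, including $k$, has size linear in the number of elements and triples.

### (b) Mixed graphs

Pilipczuk and Wahlström [12] proved that the following problem is W[1]-hard with parameter $p$. Given a mixed graph and pairs $(x_i,y_i)$ for $i\le p$, orient the undirected edges so that each $x_i$ reaches $y_i$.

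We adapt the reduction of [1] from $R$-Orientation to SRO. Add a root $r$, vertices $a_i$ and terminals $s_i$. Add the arcs $ra_i$, $a_ix_i$ and $y_is_i$ for every $i$, and the arcs $a_js_i$ for all $j\ne i$. Put $k=t=p$.

The terminal $s_i$ has $p$ entering arcs, and each $a_j$ has one. So any $p$ arc-disjoint $r$–$s_i$ paths consist of the paths $ra_js_i$ for $j\ne i$, together with one path $r\,a_i\,x_i\cdots y_i\,s_i$. They exist if and only if $x_i$ reaches $y_i$. These paths are also internally vertex-disjoint, so the same hardness holds for the vertex-disjoint version. ∎
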